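\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Scaling of Components in Critical\\ Geometric Random Graphs on $d$-dim Torus:\\ the Whole Range of Exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random graphs on the discrete $d$-dimensional torus of side $N$, in which two vertices at distance $\rho$ are joined independently with probability $c/(N^{d-\alpha}\rho^{\alpha})$. For every $d\geq1$ and every $0\leq\alpha<d$ we locate the critical window. We prove that inside it the largest components have the Erd\H{o}s--R\'enyi scaling limit, both for their sizes and as metric measure spaces.

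Such a limit was known for $\alpha<5d/6$. Above this value the graph with expected degree one lies below the window. The centre of the window is found by equating the expected sizes of two consecutive generations of fixed depth. The limit theorem also holds for the borderline exponent $\alpha=d$, and on the hierarchical lattice.
\end{abstract}

\noindent{\it MSC-class: 05C80, 60K35, 60G42, 60J80.}

\section{Introduction}
\subsection{The Model and Main Results}

Let $d\geq1$, $V_N=(\mathbb{Z}/N\mathbb{Z})^d$ and $n=N^d$, and let $\rho$ be the $l^1$ distance on this torus. For $c>0$ and $0\leq\alpha<d$, the graph $G_{N,d}^{\alpha,c}$ of \cite{NT} joins distinct $x,y\in V_N$ independently with probability
\begin{equation}\label{puv}
p(x,y)=\min\left\{\frac{c}{N^{d-\alpha}\rho^{\alpha}(x,y)},1\right\}.
\end{equation}
Its expected degree $\beta=\sum_{y\neq0}p(0,y)$ tends to $c/c^{cr}$, where
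\[
c^{cr}=\Big(\int_{[-1/2,1/2]^d}|x|_1^{-\alpha}\,dx\Big)^{-1}.
\]
Goriachkin and Turova \cite{GT} found the limit of the component sizes for $d=2$, $\alpha=1$, $c=c^{cr}$, and left the general model open.

In a graph on $n$ vertices let $\cC_i$ be the $i$-th largest component. Let $\bar\cC_i$ be this component with graph distances multiplied by $n^{-1/3}$ and with mass $n^{-2/3}$ at each vertex. For $\lambda\in\mathbb{R}$ let $\gamma_1>\gamma_2>\dots>0$ be the lengths of the excursions of $W(s)+\lambda s-s^2/2$ above its past minimum, where $W$ is a standard Brownian motion. In the Erd\H{o}s--R\'enyi graph $G(n,(1+\lambda n^{-1/3})/n)$ one has
\begin{align}
n^{-2/3}(|\cC_1|,|\cC_2|,\ldots)&\stackrel{d}{\rightarrow}(\gamma_1,\gamma_2,\ldots)\quad\mbox{in } l^2,\label{sizes}\\
(\bar\cC_1,\bar\cC_2,\ldots)&\stackrel{d}{\rightarrow}\mathrm{Crit}(\lambda).\label{metric}
\end{align}
Here (\ref{sizes}) is due to Aldous \cite{Aldous}. In (\ref{metric}), proved in \cite{ABG,ABGM}, the limit is a sequence of random compact metric measure spaces, and the topology is the product Gromov--Hausdorff--Prokhorov (GHP) topology.

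\begin{Def}
A sequence of random graphs has the \emph{Erd\H{o}s--R\'enyi limit with parameter $\lambda$} if it satisfies both (\ref{sizes}) and (\ref{metric}).
\end{Def}

Let $a_k$ be the expected number of vertices at graph distance exactly $k$ from a given vertex. Thus $a_0=1$ and $a_1=\beta$.

\begin{Th}\label{T}
Let $d\geq1$ and $0\leq\alpha<d$. Fix an integer $m\geq0$ with
\[
(m+2)(d-\alpha)>d/3 .
\]
For all large $N$ there is a unique $c_N\in[c^{cr}/2,2c^{cr}]$ at which $a_{m+1}=a_m$, and $c_N\to c^{cr}$. If $\lambda\in\mathbb{R}$ and
\[
c=c_N\big(1+\lambda n^{-1/3}+o(n^{-1/3})\big),
\]
then $G_{N,d}^{\alpha,c}$ has the Erd\H{o}s--R\'enyi limit with parameter $\lambda$.
\end{Th}

For $\alpha<5d/6$ one may take $m=0$, so the window is centred at $\beta=1$. The next result shows where this centring, and the choice $c=c^{cr}$, stop being correct.

\begin{Cor}\label{C}
{\rm(i)} Let $5d/6\leq\alpha<d$ and $\Lambda=(c^{cr})^2\sum_{x\in\mathbb{Z}^d\setminus\{0\}}|x|_1^{-2\alpha}$. The expected degree at $c=c_N$ is
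\[
1+(\Lambda+o(1))N^{-2(d-\alpha)}.
\]
The graph with $\beta=1$ has the Erd\H{o}s--R\'enyi limit with parameter $-\Lambda$ if $\alpha=5d/6$. It satisfies $n^{-2/3}|\cC_1|\stackrel{P}{\rightarrow}0$ if $\alpha>5d/6$.

{\rm(ii)} Let $d=2$ and $c=c^{cr}$. The graph has the Erd\H{o}s--R\'enyi limit with parameter $0$ if $\alpha<4/3$, and with parameter $4c^{cr}\zeta(1/3)<0$ if $\alpha=4/3$, where $\zeta$ is the Riemann zeta function. It satisfies $n^{-2/3}|\cC_1|\stackrel{P}{\rightarrow}0$ if $\alpha>4/3$.
\end{Cor}

We deduce Theorem \ref{T} from a more general statement. Let $V$ be an abelian group of order $n\to\infty$. A \emph{kernel} is a symmetric, translation invariant, stochastic matrix $J=J_n$ on $V$ with zero diagonal. Let $G_t$ join $x$ and $y$ independently with probability $1-e^{-tJ(x,y)}$, and let $\chi(t)$ be the expected size of the component of a vertex. Write $\|J^j\|_\infty$ for the largest entry of the matrix power $J^j$. We consider two conditions.

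\begin{itemize}
\item[(H)] There are integers $L\to\infty$ with $L=n^{o(1)}$ such that
\[
\max_{x,y}|nJ^L(x,y)-1|\to0,\qquad L\nabla\to0,\quad\mbox{where }\ \nabla=\sum_{j=2}^{L}j^3\|J^j\|_\infty .
\]
\item[(P)] There is $\theta\in[0,1]$ such that, for $1\leq i<n$, the $i$-th largest value of $J(0,\cdot)$ is within a constant factor of $i^{-\theta}/\sum_{l<n}l^{-\theta}$.
\end{itemize}

\begin{Th}\label{TG}
{\rm(i)} Assume {\rm(H)}. Put $\delta=L^{-1/3}$, define $s$ by $\chi(s)=\delta n^{1/3}$, and let
\[
t^*=s+1/\chi(s).
\]
If $t=t^*+\lambda n^{-1/3}+o(n^{-1/3})$, then $G_t$ has the Erd\H{o}s--R\'enyi limit with parameter $\lambda$.

{\rm(ii)} Condition {\rm(P)} implies {\rm(H)}.
\end{Th}

A kernel comparable to a normalized power $\rho^{-\alpha}$ of the distance satisfies (P) with $\theta=\alpha/d$. This is so on the torus and on balls of the $d$-dimensional hierarchical lattice. Hence Theorem \ref{TG} covers both models for all $0\leq\alpha\leq d$, that is, whenever $\rho^{-\alpha}$ is not summable.

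\subsection{Related works and open questions}

The sub- and supercritical phases of (\ref{puv}) are treated in \cite{ANT,NT}. For the critical phase it was suggested in \cite{GT} that the argument there should extend to $\alpha<2d/3$, and that new terms might enter the limit for $\alpha$ near $d$. By Theorem \ref{T}, the only effect of a large $\alpha$ is to move the window.

The closest earlier work is that of Chatterjee, Maniyar and Sen \cite{CMS}. Using the universality principle of \cite{BBBSW}, they prove (\ref{metric}) for $0<\alpha<5d/6$ on the torus and on the hierarchical lattice. They pose the range $5d/6\leq\alpha\leq d$ as an open problem \cite[Section 2.1]{CMS}, stated for the hierarchical lattice. Theorem \ref{TG} solves this problem for both models.

For unweighted transitive graphs, Blanc-Renaudie, Broutin and Nachmias \cite{BBN} prove (\ref{sizes}) and (\ref{metric}) under random walk conditions from \cite{HN}, which cover the hypercube. The limit of the sizes on the high-dimensional torus is found in \cite{BN}. These papers compare the merging of subcritical components with the multiplicative coalescent. Condition (H) is modelled on \cite{HN}, and our definition of $t^*$ is analogous to the parametrization in \cite{BBN}.

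Our proof, like that of \cite{GT}, uses a breadth first exploration. For large $\alpha$, short cycles change the one-step drift by much more than the width $n^{-1/3}$ of the window. We absorb their effect by replacing the size of a generation with the expected size of a slightly subcritical cluster grown from it.

Several ingredients are taken from earlier work. Lemma \ref{Lsub} is the Aizenman--Newman argument \cite{AN} in the finite setting of \cite{BCHSS,HN}. Lemma \ref{Larm} follows \cite{Hutch} and \cite{KN}. For the complete graph, the diffusion describing the total generation size is known from critical epidemics \cite{DL}. Section \ref{Sloc} is a finite-order relative of the lace expansion; see \cite{HS} for expansions of critical points by that method.

Two questions remain. For $\alpha=d$ we identify the centre of the window only through the susceptibility, with no finite equation as in Theorem \ref{T}. Also, our method does not reach summable kernels with $d<\alpha<4d/3$, for which the Erd\H{o}s--R\'enyi limit is conjectured on the hierarchical lattice (see \cite{CMS}).

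\section{Proofs}
\subsection{Plan of the proof.}

Section \ref{Sker} proves Theorem \ref{TG}(ii), and Section \ref{Ssub} collects estimates on the susceptibility. In Section \ref{Sbfs} we explore $G_t$ generation by generation from about $n^{1/3}$ random roots. Section \ref{Smix} shows that the explored set is well spread, and Section \ref{Sdrift} computes the drift.

Sections \ref{Sdiff} and \ref{Ssur} give limits for the sizes of subfamilies and for the edges between them. These limits do not depend on $J$. In Section \ref{SproofG} we show that they determine the large components, and obtain Theorem \ref{TG}(i) by comparison with the complete graph. Sections \ref{Sloc} and \ref{SproofT} locate the window and prove Theorem \ref{T} and Corollary \ref{C}.

Constants $C$ and $c_1>0$ do not depend on $n$ and may change from line to line. We write whp for ``with probability tending to one''. For a matrix $f$ and sets $A,B$, put $f(A,B)=\sum_{x\in A,y\in B}f(x,y)$, and similarly for functions. Inequalities between matrices are entrywise, and a constant stands for the constant matrix. Products of matrices are matrix products.

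\subsection{Basic properties of the kernel.}\label{Sker}

Let $\|J\|_q$ be the $l^q$ norm of a row. By Young's inequality,
\begin{equation}\label{young}
\|J^j\|_\infty\leq\|J\|_{j/(j-1)}^j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{TG}(ii)]
Take $L=\lceil(\log n)^{3/2}\rceil$.

Let first $\theta<1$, and fix $0<\sigma<1-\theta$. By (P), $\|J\|_{1/(1-\sigma)}\leq Cn^{-\sigma}$. Use monotonicity of the norms if $j\sigma\leq1$ and H\"older's inequality otherwise. This gives, for each fixed $j$,
\begin{equation}\label{epsj}
\|J\|_{j/(j-1)}^j\leq C\eps_j,\qquad\mbox{where }\ \eps_j=\max\{n^{-j\sigma},n^{-1}\}.
\end{equation}
Since $\|J^j\|_\infty$ is non-increasing in $j$, we get $\nabla\leq CL^4\eps_2$. Also $J^2\geq c_1/n$, so Doeblin's bound gives $|J^L-1/n|\leq Ce^{-c_1L}=o(1/n)$.

Let now $\theta=1$. Then $\|J\|_{j/(j-1)}\leq Cj/\log n$ for all $j\geq2$. Use (\ref{young}) for $j\leq(\log n)/(2C)$ and monotonicity for larger $j$. We obtain $\nabla=O(\log^{-2}n)$, so $L\nabla\to0$.

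For $0\leq i<\lceil\log_2n\rceil$ let $\nu_i$ be the uniform law on the $\lceil2^{-i}(n-1)\rceil$ points where $J(0,\cdot)$ is largest. By (P), $J(0,\cdot)$ is a mixture in which each $\nu_i$ has weight $c_1/\log n$. Put $L'=\lfloor L/2\rfloor$, and split according to the least $i$ such that $\nu_i$ is used in one of $L'$ steps. If none is used, take $i=\lceil\log_2n\rceil$. Then
\[
\|J^{L'}\|_\infty\leq\frac{1}{n-1}\sum_{i\geq0}2^i e^{-c_1iL'/\log n}=\frac{1+o(1)}{n}.
\]
So $J^{L'}-1/n$ has entries $O(1/n)$ and rows of $l^1$ norm $o(1)$. Its square $J^{2L'}-1/n$ therefore has entries $o(1/n)$, and so does $J^L-1/n$.
\end{proof}

Until the end of Section \ref{SproofG} we assume (H), and $t$ is as in Theorem \ref{TG}(i). Since $\|J^j\|_\infty$ is non-increasing and at least $1/n$,
\begin{equation}\label{basic}
\sum_{j=2}^{10L}j^3\|J^j\|_\infty\leq C\nabla,\qquad \frac{L^4}{n}\leq C\nabla,\qquad J^j=\frac{1+o(1)}{n}\ \mbox{ for } j\geq L.
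\end{equation}
Note that $\nabla=o(\delta^3)$ and $1/\delta=n^{o(1)}$. We put
\[
g=\sum_{j=1}^{3L}jJ^j .
\]
The row sums of $g$ are at most $9L^2$.

\subsection{Susceptibility.}\label{Ssub}

For the graph $G_u$ write $\chi=\chi(u)$ and $\tau(x,y)=\Pb(x\leftrightarrow y)$. Let $\chi^S(y)$ be the expected size of the component $\cC(y)$ of $y$ in $G_u-S$, with $\chi^S(y)=0$ for $y\in S$.

We use the BK inequality \cite{BK}: the probability that several connections occur along edge-disjoint paths is at most the product of their probabilities. It gives the tree-graph bound of \cite{AN},
\[
\Pb(x\leftrightarrow y\leftrightarrow z)\leq\sum_o\tau(x,o)\tau(o,y)\tau(o,z).
\]
Splitting a path at a vertex of $S'$, or after $L$ steps, we also get
\begin{gather}
0\leq\chi^S(y)-\chi^{S\cup S'}(y)\leq\chi\,\tau(y,S'),\label{SL}\\
\tau\leq\sum_{j=0}^{L-1}u^jJ^j+(1+o(1))u^L\frac{\chi}{n}.\label{two}
\end{gather}
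Condition on $\cC(y)$, and apply (\ref{SL}) and the tree-graph bound. In $G_u-S$ this yields
\begin{equation}\label{ANi}
\E\big(|\cC(y)||\cC(z)|;\,y\not\leftrightarrow z\big)\geq\chi^S(y)\chi^S(z)-\chi^2\tau^3(y,z).
\end{equation}

\begin{Lemma}\label{Lsub}
There is $\delta_0>0$ with the following property. Define $s_0$ by $\chi(s_0)=\delta_0n^{1/3}$. For large $n$ and $u\leq s_0$,
\[
1\leq u+\frac{1}{\chi(u)}\leq1+C\nabla+\frac{C\chi(u)^2}{n},\qquad t-u\leq\frac{C}{\chi(u)}.
\]
In particular, $s^L\to1$ and $t^L\to1$.
\end{Lemma}

\begin{proof}
By Russo's formula, $\chi'=\sum_yJ(0,y)\E(|\cC(0)||\cC(y)|;0\not\leftrightarrow y)\leq\chi^2$. For $u\leq1+1/L$, the bounds (\ref{ANi}), (\ref{two}) and (\ref{basic}) give
\[
0\leq1-\chi'/\chi^2\leq J\tau^3(0,0)\leq C_0(\nabla+\chi^3/n).
\]
Choose $\delta_0$ with $C_0\delta_0^3=1/4$. For $u\leq\min\{s_0,1+1/L\}$ we then have $\chi'\geq\chi^2/2$. So the derivative of $u+1/\chi(u)$ lies between $0$ and $C_0\nabla+2C_0\chi\chi'/n$, and integration gives
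\[
1\leq u+1/\chi\leq1+2C_0\nabla+C_0\chi^2/n .
\]
As $C_0\chi^2/n\leq1/\chi$, this forces $u\leq1+2C_0\nabla<1+1/L$. Hence $s_0<1+1/L$, and these bounds hold for all $u\leq s_0$.

Finally, $\chi'\geq\chi^2/2$ gives $s_0-u\leq2/\chi(u)$. Monotonicity of $u+1/\chi(u)$ gives $t\leq s_0+Cn^{-1/3}$. Together these prove the bound on $t-u$.
\end{proof}

\begin{Lemma}\label{Larm}
Let $\Theta(r)$ be the maximum, over $S$ and $x\notin S$, of the probability that some vertex is at distance exactly $r$ from $x$ in $G_t-S$. For $1\leq k\leq n^{2/3}$ and $1\leq r\leq n^{1/3}$,
\[
\Pb_t(|\cC(0)|\geq k)\leq Ck^{-1/2},\qquad\Theta(r)\leq C/r .
\]
\end{Lemma}

\begin{proof}
It suffices to take $4\leq k\leq\delta_0^2n^{2/3}$. Choose $u$ with $\chi(u)=\sqrt k$. Then $u\geq1/2$, $t-u\leq Ck^{-1/2}$, and $\Pb_u(|\cC(0)|\geq k)\leq k^{-1/2}$. We may assume $u<t$.

Give each pair a Poisson number of edges, and explore $\cC(0)$ by revealing all pairs that touch it. The relative entropy of this exploration under $\Pb_u$ with respect to $\Pb_t$ is at most $C(t-u)^2\chi(u)\leq Ck^{-1/2}$. Relative entropy bounds the squared Hellinger distance. So the event $E=\{|\cC(0)|\geq k\}$ satisfies $(\sqrt{\Pb_t(E)}-\sqrt{\Pb_u(E)})^2\leq Ck^{-1/2}$, which proves the first bound.

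Let $0<\xi\leq1$. If a component has fewer than $\xi r^2$ vertices, then one of the levels $r,\ldots,2r-1$ around $x$ has at most $\xi r$ vertices. Conditioning on the exploration up to the first such level gives
\[
\Theta(3r)\leq\frac{C}{\sqrt\xi\,r}+\xi r\,\Theta(r)^2 .
\]
Take $\xi=R^{-4/3}$ with $R$ a large constant. Then $r\Theta(r)\leq R$ implies $3r\Theta(3r)\leq3(C+1)R^{2/3}\leq R$. Induction and the monotonicity of $\Theta$ finish the proof.
\end{proof}

From now on $\chi$, $\chi^S$ and $\tau$ refer to $u=s$, so $\chi=\delta n^{1/3}$. By (\ref{two}) and (\ref{basic}),
\begin{equation}\label{ker}
\begin{gathered}
\tau\leq\mathrm{Id}+2g+(1+o(1))\chi/n,\qquad J\tau\leq2g+2\chi/n,\\
J\tau^2J\leq C(g+\chi^2/n),\qquad J\tau^3J(0,0)\leq C\delta^3 .
\end{gathered}
\end{equation}

\subsection{Breadth first exploration.}\label{Sbfs}

We regard $G_t$ as a multigraph with a Poisson$(tJ(x,y))$ number of edges between $x$ and $y$. Each edge has an independent uniform \emph{mark} in $[0,1]$.

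Fix $\kappa>0$, and let $A_0$ be the set formed by $\lceil\kappa n^{1/3}\rceil$ independent uniform vertices, the \emph{roots}. Whp they are distinct. Let $A_k$ be the set of vertices at distance $k$ from $A_0$, called vertices of \emph{height} $k$, and let $I_k=A_0\cup\dots\cup A_k$. The \emph{parent} of $y\in A_{k+1}$ is the other end of the edge from $y$ to $A_k$ with the smallest mark. This defines a forest spanning the components that contain a root.

Fix also an integer $M$, and give each vertex an independent uniform \emph{label} in $\{1,\ldots,M\}$. Let $\cF_k$ be generated by the roots, the marked edges with an end in $I_{k-1}$, and the labels in $I_k$. If $x\in A_k$ has a descendant $r$ generations later, then that descendant is at distance $r$ from $x$ in $G_t-I_{k-1}$. Hence
\begin{equation}\label{surv}
\Pb(x\mbox{ has a descendant in }A_{k+r}\mid\cF_k)\leq C/r,\qquad r\leq n^{1/3}.
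\end{equation}

Given $\cF_k$, the rest of the forest can be built from a branching random walk. Start one particle at each point of $A_k$. A particle at $x$ has a Poisson$(tJ(x,y))$ number of children at $y$, each with a uniform mark. Order the particles by generation, and within a generation by marks. The initial particles are \emph{retained}. Any other particle is retained if its parent is, and its position is neither in $I_k$ nor occupied by an earlier retained particle. The retained particles have the law of the continuation of the forest.

The genealogy of each tree of this walk is a Poisson$(t)$ branching process, and the steps are independent with law $J$. By the Mecke formula, the expected number of tuples of particles whose ancestral lines form a given tree with $e$ edges is $t^e$. This is $1+o(1)$ for $e\leq10L$. Every fixed moment of the size of a tree up to depth $L+1$ is $n^{o(1)}$.

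Fix a large $K>\kappa+1$. Let $k^*$ be the minimum of $\lfloor Kn^{1/3}\rfloor$ and the first $k$ with $|A_k|>Kn^{1/3}$. Constants may now depend on $K$.

\subsection{Mixing properties of the exploration.}\label{Smix}

Let $Q_k$ be the sum of $g(x,y)$ over pairs $x\in A_k$, $y\in I_k$ that descend from different vertices of height $\max\{k-L,0\}$. A vertex counts as its own descendant.

\begin{Lemma}\label{Lsp}
For $k\geq L$ let $f_k:V\to[0,1]$ be $\cF_{k-L}$-measurable. Whp, for all $k\leq k^*$,
\begin{gather}
|A_k|\leq Cn^{1/3},\qquad g(A_k,I_k)\leq C(\nabla n^{1/3}+n^{1/4})=o(n^{1/3}/L),\label{sp1}\\
\sum_{i\leq k^*}Q_i\leq n^{1/4},\qquad f_k(A_k)\leq Cn^{-2/3}f_k(V)+n^{1/4}\ \ (k\geq L).\label{sp2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $k\geq L$, and condition on $\cF_{k-L}$ with $k-L<k^*$. We bound each quantity by its analogue for the whole branching random walk started from $A_{k-L}$. By (\ref{basic}), the particles of depth $L$ in each tree have intensity at most $2/n$ at every vertex. So the analogue of $Q_k$ has mean at most $n^{o(1)}|A_{k-L}|^2/n\leq n^{-1/3+o(1)}$. Markov's inequality gives the bound on $\sum Q_i$.

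The rest of $g(A_k,I_k)$ is at most $\sum_{x\in A_{k-L}}\xi_x$, where
\[
\xi_x=\sum_v\Big(g(v,I_{k-L})+\sum_wg(v,w)\Big).
\]
Here $v$ runs over the particles of depth $L$ in the tree of $x$, and $w$ over its particles of depth at most $L$. There are at most $i+1$ shapes of pairs $(v,w)$ at tree distance $i$. So by (\ref{basic}) and $J(0,0)=0$,
\[
\E\xi_x\leq\frac{CL^2|I_{k-L}|}{n}+C\sum_{i=0}^{2L}(i+1)J^ig(0,0)\leq n^{-1/3+o(1)}+C\nabla .
\]
The $\xi_x$ are independent, with sixth moments $n^{o(1)}$. Their sum thus has sixth central moment at most $n^{1+o(1)}$, and exceeds its mean by $n^{1/4}$ with probability at most $n^{-1/2+o(1)}$. This allows a union bound over $k\leq Kn^{1/3}$.

The same argument applies to $f_k(A_k)$ and $|A_k|$, which are also bounded by sums of independent contributions of the trees. For $k<L$ we start the walk at time $0$ and average over the roots as well. Each particle is then uniformly distributed, and the same bounds hold.
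\end{proof}

The next lemma says that, seen from the current generation, deleting the explored set has the same effect as deleting a uniformly random set of the same size. Put
\[
e_k(y)=\left|\frac{\chi^{I_k}(y)}{\chi}-1+\frac{\chi|I_k|}{n}\right| .
\]

\begin{Lemma}\label{Ldef}
Whp $\sum_yJ(A_k,y)e_k(y)=o(\delta n^{1/3})$, uniformly in $k\leq k^*$.
\end{Lemma}

\begin{proof}
We work on the event (\ref{sp1}), where $\chi|I_k|/n=O(\delta)$. We first show that
\begin{equation}\label{avg}
\frac1n\sum_ye_k(y)=o(\delta).
\end{equation}

Delete the vertices of $I_k$ from an independent copy of $G_s$ one at a time, in order of height. Let $S_v$ be the set deleted up to and including $v$. The sum $\sum_y\chi^S(y)$ is the expected number of ordered connected pairs in $G_s-S$. So the deletion of $v$ decreases it by at least
\[
\E\sum_{\cC\neq\cC'}|\cC||\cC'|\big(1-e^{-sJ(v,\cC)}\big)\big(1-e^{-sJ(v,\cC')}\big),
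\]
where $\cC,\cC'$ run over the components of $G_s-S_v$.

Use $(1-e^{-a})(1-e^{-b})\geq ab-(a^2b+ab^2)/2$. By (\ref{ANi}) and (\ref{SL}), the term $ab$ contributes at least
\[
s^2\chi^2\big(1-2J\tau(v,S_v)-J\tau^3J(v,v)\big).
\]
By conditioning on one component and using the tree-graph bound, the cubic terms contribute at most $s^3\chi^2J\tau^2J(v,v)\leq C\chi^2\delta^3$. Moreover, by (\ref{ker}) and (\ref{sp1}),
\[
\sum_{v\in I_k}J\tau(v,S_v)\leq\sum_{i\leq k}\Big(2g(A_i,I_i)+\frac{2\chi|A_i||I_i|}{n}\Big)=O(\delta n^{2/3}).
\]
Therefore
\[
\frac1n\sum_y\frac{\chi^{I_k}(y)}{\chi}\leq1-s^2\frac{\chi|I_k|}{n}+O(\delta^2).
\]
So the expression inside the absolute value in $e_k$ has average at most $o(\delta)$. By (\ref{SL}) and (\ref{ker}), its negative part is at most $o(\delta)+{\bf I}_{y\in I_k}+2g(y,I_k)$, whose average is $o(\delta)$. This proves (\ref{avg}).

Put $I_i=\emptyset$ and $e_i=0$ for $i<0$, and let $D=I_k\setminus I_{k-L}$. Then $|D|\leq CLn^{1/3}$, and by (\ref{SL}),
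\[
e_k(y)\leq e_{k-L}(y)+\tau(y,D)+\chi|D|/n .
\]
Multiply by $J(A_k,y)$ and sum over $y$. The last two terms give at most $2g(A_k,I_k)+n^{o(1)}=o(\delta n^{1/3})$. The first gives $o(\delta n^{1/3})$ by (\ref{avg}) and (\ref{sp2}), applied with $f_k=\min\{1,Je_{k-L}/2\}$.
\end{proof}

\subsection{Drift and martingale.}\label{Sdrift}

Let $k_0$ be deterministic, and let $B_{k_0}\subseteq A_{k_0}$ be $\cF_{k_0}$-measurable. For $k\geq k_0$ let $B_k$ be the set of descendants of $B_{k_0}$ in $A_k$. Let $\cN_k$ be the set of neighbours of $B_k$ outside $I_k$, so that $B_{k+1}\subseteq\cN_k$. Define the martingale
\[
\mathcal{M}_k=\sum_{i=k_0}^{k-1}\big(|\cN_i|-\E(|\cN_i|\mid\cF_i)\big).
\]

\begin{Lemma}\label{Ldr}
Uniformly in $k_0\leq k\leq k^*$,
\begin{gather*}
|B_k|=|B_{k_0}|+\mathcal{M}_k+\sum_{i=k_0}^{k-1}|B_i|\Big(\lambda n^{-1/3}-\frac{|I_i|}{n}\Big)+o_P(n^{1/3}),\\
\mathrm{Var}(|\cN_k|\mid\cF_k)=|B_k|+o_P(n^{1/3}).
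\end{gather*}
\end{Lemma}

\begin{proof}
All bounds below hold on the events of Lemmas \ref{Lsp} and \ref{Ldef}. Given $\cF_k$, the vertices $y\notin I_k$ belong to $\cN_k$ independently, with probabilities $1-e^{-tJ(B_k,y)}$. Hence the variance is $t|B_k|+O(J(B_k,I_k)+J^2(B_k,B_k))$, and the second claim follows from (\ref{sp1}).

For $D\subseteq V\setminus I_k$, let $\chi\phi_k(D)$ be the expected number of vertices connected to $D$ in an independent copy of $G_s-I_k$. Condition on this set of vertices and use (\ref{SL}). For $y\notin I_k$ we get
\begin{equation}\label{add}
\frac{\chi^{I_k}(y)}{\chi}-\tau^2(y,D)\leq\phi_k(D\cup\{y\})-\phi_k(D)\leq\frac{\chi^{I_k}(y)}{\chi}\leq1 .
\end{equation}

Let $\psi_k(u)$ be the mean of $\phi_k(D)$ when $D$ contains each $y\notin I_k$ independently with probability $1-e^{-uJ(B_k,y)}$. Thus $\psi_k(0)=0$ and $\psi_k(t)=\E(\phi_k(\cN_k)\mid\cF_k)$. By (\ref{ker}) and (\ref{sp1}), $J\tau^2J(B_k,B_k)=O(\delta^2n^{1/3})$. So Russo's formula, (\ref{add}) and Lemma \ref{Ldef} give, for $0\leq u\leq2$,
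\begin{align*}
\psi_k'(u)&=\sum_yJ(B_k,y)\frac{\chi^{I_k}(y)}{\chi}+O\big(J\tau^2J(B_k,B_k)\big)\\
&=|B_k|\Big(1-\frac{\chi|I_k|}{n}\Big)+o(\delta n^{1/3}).
\end{align*}

Our substitute for $|B_k|$ is $H_k=\psi_k(s)$. Integrating over $[0,s]$ gives
\begin{equation}\label{HB}
H_k=|B_k|+o(n^{1/3}).
\end{equation}
Next integrate over $[s,t]$. Since $t-s=1/\chi+\lambda n^{-1/3}+o(n^{-1/3})$ and $\chi=\delta n^{1/3}$,
\begin{equation}\label{step}
\E(\phi_k(\cN_k)\mid\cF_k)-H_k=\frac{|B_k|}{\chi}+|B_k|\Big(\lambda n^{-1/3}-\frac{|I_k|}{n}\Big)+o(1).
\end{equation}

We now compare $\phi_k(\cN_k)$ with $H_{k+1}$. Put $R_k=g(B_k,A_k\setminus B_k)$. Use (\ref{sp1}) for the first $L$ terms and $R_k\leq Q_k$ for the others, to get
\[
\sum_{k=k_0}^{k^*}R_k=o(n^{1/3}).
\]
By (\ref{add}), $0\leq\phi_k(\cN_k)-\phi_k(B_{k+1})\leq|\cN_k\setminus B_{k+1}|$. A vertex of $\cN_k\setminus B_{k+1}$ has neighbours in both $B_k$ and $A_k\setminus B_k$. So the conditional mean of the last quantity is at most $CR_k$.

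Further, $\chi H_{k+1}$ is the expected number of vertices outside $I_{k+1}$ that are joined to $B_{k+1}$, in a copy of $G_s$, by a path with only its first vertex in $I_{k+1}$. Any other vertex counted by $\chi\phi_k(B_{k+1})$ lies in $B_{k+1}$ or is reached through $A_{k+1}\setminus B_{k+1}$. By the BK inequality and (\ref{ker}),
\[
0\leq\phi_k(B_{k+1})-\frac{|B_{k+1}|}{\chi}-H_{k+1}\leq\tau(B_{k+1},A_{k+1}\setminus B_{k+1})\leq2R_{k+1}+O(\delta).
\]

Combining these bounds with (\ref{step}), we obtain
\begin{align*}
H_{k+1}-H_k={}&\phi_k(\cN_k)-\E(\phi_k(\cN_k)\mid\cF_k)+|B_k|\Big(\lambda n^{-1/3}-\frac{|I_k|}{n}\Big)\\
&+\frac{|B_k|-|B_{k+1}|}{\chi}+\mathrm{err}_k,
\end{align*}
where $\sum_{k<k^*}|\mathrm{err}_k|=o_P(n^{1/3})$. The terms with $1/\chi$ telescope to $O(1/\delta)$.

Finally, by the Efron--Stein inequality, (\ref{add}) and Lemma \ref{Ldef},
\begin{align*}
\mathrm{Var}\big(\phi_k(\cN_k)-|\cN_k|\,\big|\,\cF_k\big)&\leq t\sum_yJ(B_k,y)\Big(1-\frac{\chi^{I_k}(y)}{\chi}+t\,\tau^2J(y,B_k)\Big)\\
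&=O(\delta n^{1/3}).
\end{align*}
So the martingale with increments $\phi_k(\cN_k)-\E(\phi_k(\cN_k)\mid\cF_k)$ differs from $\mathcal{M}$ by a martingale whose predictable quadratic variation is $O(\delta n^{2/3})$. By Lenglart's inequality this difference is uniformly $o_P(n^{1/3})$. Summing over $k$ and using (\ref{HB}) completes the proof.
\end{proof}

\subsection{Diffusion approximation.}\label{Sdiff}

Fix $0<\eta\leq1/2$, and put $r=\lceil\eta n^{1/3}\rceil$. Let $\bb$ be a word of length $j\geq1$ in the letters $1,\ldots,M$. A vertex of height at least $(j-1)r$ is of \emph{class} $\bb$ if the labels of its ancestors at heights $0,r,\ldots,(j-1)r$ spell $\bb$. Let $A_k^{\bb}$ be the set of vertices of class $\bb$ in $A_k$, and put
\[
Z_n^{\bb}(h)=n^{-1/3}\big|A^{\bb}_{\lfloor hr/\eta\rfloor}\big|,\qquad h\geq(j-1)\eta .
\]

The limit is defined as follows. Each word of length one starts with $Z^{\bb}(0)=\kappa/M$. On $[(j-1)\eta,j\eta]$ the words of length $j$ evolve by
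\begin{equation}\label{sde}
dZ^{\bb}=(\lambda-Y)Z^{\bb}\,dh+\sqrt{Z^{\bb}}\,dW^{\bb},\qquad Y(h)=\int_0^hZ(h')\,dh',
\end{equation}
where $Z$ is the sum of these $Z^{\bb}$ and the $W^{\bb}$ are independent Brownian motions. At time $j\eta$ each $Z^{\bb}$ is split equally among the $M$ extensions of $\bb$. From then on $Z^{\bb}$ denotes their sum.

The process $e^{-\lambda h}Z(h)$ is a non-negative supermartingale, so there is no explosion. By Girsanov's theorem and localization, the law of the system is unique. On bounded time intervals it is absolutely continuous with respect to the law of the system without drift, which consists of independent Feller diffusions. The law of $Z$ does not depend on $\eta$ or $M$.

\begin{Lemma}\label{Ldiff}
The processes $Z_n^{\bb}$ converge jointly in distribution to the $Z^{\bb}$, uniformly on bounded intervals. Jointly with this, for each word $\bb$ of length $j$, the indicator of $\{A^{\bb}_{jr}\neq\emptyset\}$ converges to that of $\{Z^{\bb}(j\eta)>0\}$.
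\end{Lemma}

\begin{proof}
Apply Lemma \ref{Ldr} to each word of length $j$, with $k_0=(j-1)r$. The sets $\cN_k$ of different words are conditionally independent, so the martingales are orthogonal. After division by $n^{1/3}$, their increments have conditional fourth moments $O(n^{-2/3})$, and there are $O(n^{1/3})$ steps. Their predictable quadratic variations are $\int Z_n^{\bb}\,dh+o_P(1)$, and the drifts are bounded.

Hence the processes stopped at $k^*$ are tight, with continuous limits. Every limit solves the martingale problem for (\ref{sde}) until $Z$ or $h$ reaches $K$ (see \cite[Section 7.4]{EK}). The splitting rule is the law of large numbers for the labels. Uniqueness and non-explosion allow us to let $K\to\infty$, which proves the first claim.

The extinction time of a Feller diffusion started from a positive value has no atoms. So the probability that $Z^{\bb}(j\eta)=0<Z^{\bb}(j\eta-\xi)$ tends to zero with $\xi$. By (\ref{surv}),
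\[
\Pb\big(Z_n^{\bb}(j\eta-\xi)\leq\xi^2,\ A^{\bb}_{jr}\neq\emptyset\big)\leq C\xi .
\]
Letting $\xi\to0$ proves the second claim.
\end{proof}

\subsection{Surplus edges.}\label{Ssur}

The height of an edge is the smaller of the heights of its ends. For distinct words $\bb,\bb'$ of length $j$, let $\cE_{\bb\bb'}$ count the edges with height in $[jr,(j+1)r)$ that join class $\bb$ to class $\bb'$. We call these edges \emph{long}. They do not belong to the forest.

\begin{Lemma}\label{Lsur}
Jointly with Lemma \ref{Ldiff}, the $\cE_{\bb\bb'}$ converge to variables which, given the diffusions, are independent and Poisson with means
\[
2\int_{j\eta}^{(j+1)\eta}Z^{\bb}Z^{\bb'}\,dh .
\]
Also, the probability that $k^*>r$ and some edge of height less than $r$ joins two different trees is at most $C\eta$, with $C$ independent of $\eta$ and $M$.
\end{Lemma}

\begin{proof}
Condition on the forest, with its marks and labels. The remaining edges form independent Poisson variables with means $tJ(x,y)\omega(x,y)$. Here $\omega=1$ if $x$ and $y$ have the same height. If their heights differ by one, $\omega$ is one minus the mark of the edge joining the higher vertex to its parent. Otherwise $\omega=0$.

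So the $\cE_{\bb\bb'}$ are conditionally independent and Poisson, with means $\sum_{jr\leq k<(j+1)r}X_k$. Here $X_k$ is the $\cF_{k+1}$-measurable sum of $tJ\omega$ over the relevant pairs with smaller height $k$.

Write $A=A_{k-L}$, $I=I_{k-L}$, $B=A^{\bb}_{k-L}$ and $B'=A^{\bb'}_{k-L}$. Consider the $\cF_{k-L}$-measurable event that $k-L<k^*$ and (\ref{sp1}) holds at time $k-L$. We claim that on this event
\begin{equation}\label{Xk}
\E(X_k\mid\cF_{k-L})=\frac{2|B||B'|}{n}+o(n^{-1/3}),\qquad\E(X_k^2\mid\cF_{k-L})=o(n^{-1/3}/L).
\end{equation}
Restrict the differences $X_k-\E(X_k\mid\cF_{k-L})$ to these events. They are orthogonal when their indices differ by more than $L$, so by (\ref{Xk}) their sum has variance $o(1)$. The first statement of the lemma then follows from (\ref{Xk}) and Lemma \ref{Ldiff}.

To prove (\ref{Xk}), let $\hat X\geq X_k$ be the corresponding sum for the whole branching random walk started from $A$. It runs over particles $v$ descending from $B$ and $w$ descending from $B'$, with depths $(L,L)$, $(L,L+1)$ or $(L+1,L)$. Marks have mean $1/2$, so
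\[
\E\hat X=t^{2L+1}J^{2L+1}(B,B')+t^{2L+2}J^{2L+2}(B,B')=(2+o(1))\frac{|B||B'|}{n}.
\]

We need a bound on one type of diagram. It consists of two \emph{legs}, starting at $x\in B$ and at $x'\in B'$, whose other ends are joined by two \emph{arcs}. Each edge carries a factor $J$, and the legs and the first arc together have at least $2L$ edges. In our applications there are $O(L^3)$ shapes, and $O(\ell^2)$ of them have arcs of total length $\ell$.

If the legs have at least $L$ edges in total, then by commutativity and (\ref{basic}) the weight of the diagram is at most $CJ^\ell(0,0)/n$. Otherwise the first arc has at least $L$ edges, and the weight summed over $x'$ is at most $C/n$. The total weight of these diagrams is therefore at most
\begin{equation}\label{loll}
C\nabla|A|^2/n+CL^3|A|/n=o(n^{-1/3}/L).
\end{equation}

Now we bound $\E(\hat X-X_k)$. By symmetry, consider the terms in which $v$ is not retained. Then some non-initial particle $v'$ on the ancestral line of $v$ lies in $I$, or has the position of another particle $w'$ of no greater depth. The expected number of such pairs $(v,v')$ and triples $(v,v',w')$ is at most
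\[
Cg(A,I)+CL\nabla|A|=o(n^{1/3}).
\]
The first term covers hits of $I$ and of other trees. The second covers $w'$ in the tree of $v$, with at most $L+1$ choices of $v'$.

Unless $w'$ is in the tree of $w$, we can average over that tree independently. This gives a factor $C|B'|/n$, and a total of $o(n^{-1/3})$. If $w'$ is in the tree of $w$, we obtain a diagram as above. Its legs end at $v'$ and at the last common ancestor of $w$ and $w'$, and its first arc passes through $v$ and $w$. So (\ref{loll}) applies, and the first part of (\ref{Xk}) follows.

In $\E\hat X^2$ we sum over two pairs $(v,w)$ and $(v',w')$. The terms in which $v,v'$, or $w,w'$, lie in different trees contribute at most $n^{o(1)}|A|^4/n^2\leq n^{-2/3+o(1)}$. The other terms are again diagrams as above, with legs ending at the two last common ancestors. This proves (\ref{Xk}).

For the last statement, an edge of height $k\geq L$ between different trees joins descendants of different vertices of $A_{k-L}$. By the computation of $\E\hat X$, the expected number of such edges on $\{k-L<k^*\}$ is at most $Cn^{-1/3}$. The same bound holds for $k<L$, since the roots are independent and uniform. Now sum over $k<r$.
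\end{proof}

\subsection{Proof of Theorem \ref{TG}(i).}\label{SproofG}

\emph{Tightness.} By Lemma \ref{Larm}, for $0<\xi\leq1\leq T$,
\begin{equation}\label{tight}
\begin{gathered}
\Pb(|\cC_1|\geq Tn^{2/3})\leq C/T,\qquad\E\,\#\{i:|\cC_i|\geq\xi n^{2/3}\}\leq C\xi^{-3/2},\\
\E\sum_i|\cC_i|^2\,{\bf I}_{|\cC_i|\leq\xi n^{2/3}}\leq C\xi^{1/2}n^{4/3}.
\end{gathered}
\end{equation}
So $n^{-2/3}(|\cC_i|)_{i\geq1}$ is tight in $l^2$. It suffices to prove, for each $i_0$, the convergence of $(\bar\cC_1,\ldots,\bar\cC_{i_0})$, which includes that of their masses.

Given the graph, the expected size of the forest is at most $\lceil\kappa n^{1/3}\rceil\sum_i|\cC_i|^2/n$. Thus the size is $O_P(n^{2/3})$. If it is at most $Tn^{2/3}$, then some generation $k\leq Tn^{1/3}/\xi$ has at most $\xi n^{1/3}$ vertices. By (\ref{surv}), the first such generation has descendants $\lfloor n^{1/3}\rfloor$ steps later with probability at most $C\xi$. Hence the height of the forest is $O_P(n^{1/3})$.

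\medskip\noindent
\emph{Choice of parameters.} The kernel of the complete graph satisfies (H) with $\nabla=n^{-1+o(1)}$. For it $t^*=1+o(n^{-1/3})$ by Lemma \ref{Lsub}. So all our lemmas also apply to $G(n,(1+\lambda n^{-1/3})/n)$.

Fix $i_0$ and $\eps>0$. By (\ref{sizes}) there is $\xi>0$ such that, with probability at least $1-\eps$ for large $n$, this graph has $|\cC_i|-|\cC_{i+1}|\geq5\xi n^{2/3}$ for all $i\leq i_0$. We choose further parameters in the order below. Each event is to have probability at least $1-\eps$ for large $n$, both in this graph and in $G_t$.
\begin{enumerate}
\item Choose $\kappa$ so that every component of size at least $\xi n^{2/3}$ contains a root. This uses (\ref{tight}).
\item Choose $\bar h$ so that the forest has height less than $\bar hn^{1/3}$. Then choose $K$ so that $k^*>(\bar h+2)n^{1/3}$, using Lemma \ref{Ldiff}.
\item Choose $\cE_0$ so that there are at most $\cE_0$ long edges of height at most $\bar hn^{1/3}$. It can be taken independent of $\eta$ and $M$, since the limiting means in Lemma \ref{Lsur} sum to at most $\int_0^{\bar h+2}Z^2dh$.
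\item Choose $\eta$ so that, on $\{k^*>r\}$, no edge of height less than $r$ joins two trees (Lemma \ref{Lsur}). We also take $\eta(1+\cE_0+K)$ much smaller than $\eps$ and $\xi$.
\item Choose $M$ so that, for every $j\leq\bar h/\eta$, the vertices of height $jr$ with descendants at height $(j+1)r$ have distinct labels. This is possible because their number is tight by (\ref{surv}), and the labels are independent of the forest.
\end{enumerate}

\noindent
\emph{The coarse graph.} Let $\Gamma$ have as vertices the words $\bb$ of length $j\leq\bar h/\eta$ with $A^{\bb}_{jr}\neq\emptyset$. Give $\bb$ the mass
\[
n^{-2/3}\sum_{jr\leq k<(j+1)r}|A^{\bb}_k| .
\]
Join each word of length $j\geq2$ to its prefix of length $j-1$, and join $\bb$ to $\bb'$ if $\cE_{\bb\bb'}>0$. By Lemmas \ref{Ldiff} and \ref{Lsur}, the graph $\Gamma$ and its masses converge in distribution, and the limit depends only on $\lambda,\kappa,\bar h,\eta,M$.

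Suppose that the events in 1--5 occur. The trees of height less than $r$ are whole components, and we discard them. For a vertex $v$ of height $k$ in a remaining tree, let $f(v)$ be its class of length $\max\{1,\lfloor k/r\rfloor\}$.

By 5, each vertex $\bb$ of $\Gamma$ of length $j$ corresponds to a unique vertex $v_{\bb}$ of height $(j-1)r$ with descendants at height $jr$. Under this correspondence prefixes are ancestors, and $v$ is within distance $2r$ of $v_{f(v)}$. So the forest distance between $v$ and $w$ differs by at most $6r$ from $r$ times the distance between $f(v)$ and $f(w)$ in the forest of words.

Call an edge \emph{short} if it is neither long nor in the forest. By 4 and 5, the ends of a short edge are in the same tree, at tree distance at most $4r$. We claim that a path from $v$ to $w$ without long edges has length at least their tree distance minus $8r$.

Height changes by at most one along any edge of the graph. So the claim is clear if one of $v,w$ is an ancestor of the other. Otherwise let $o$ be their last common ancestor. The path must leave the subtree of the child of $o$ that contains $v$. It does so through $o$, or along a short edge whose ends are joined in the tree through $o$. In both cases it visits a vertex whose height exceeds that of $o$ by at most $4r$. This proves the claim.

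A geodesic uses each long edge at most once, and so does a geodesic of $\Gamma$. Splitting geodesics at the long edges, we conclude that $f$ induces a bijection between the remaining rooted components and the components of $\Gamma$. Within a component, with an absolute constant $C$,
\[
|d_{G}(v,w)-r\,d_\Gamma(f(v),f(w))|\leq Cr(1+\cE_0).
\]
The map $f$ carries the rescaled counting measure to the masses of $\Gamma$, except for the vertices of height less than $r$. These have total mass at most $2K\eta$. Give the edges of $\Gamma$ length $\eta$. Then each remaining rescaled component is within GHP distance $C\eta(1+\cE_0+K)$ of the corresponding component of $\Gamma$.

\medskip\noindent
\emph{Comparison.} The coarse graphs of $G_t$ and of the Erd\H{o}s--R\'enyi graph have the same limit. So we can couple the two models in such a way that whp their coarse graphs coincide and their masses differ by $o(1)$.

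With probability at least $1-C\eps$ we then have a matching of components, in which matched components are within GHP distance $\eps$ and differ in mass by at most $\xi$. All unmatched components have mass at most $\xi$. By the choice of $\xi$, the matching preserves the ranks $1,\ldots,i_0$. Since $\eps$ is arbitrary, (\ref{sizes}) and (\ref{metric}) pass from the Erd\H{o}s--R\'enyi graph to $G_t$.
\hfill$\Box$

\subsection{Location of the critical window.}\label{Sloc}

In this section $J$ satisfies (P) with $\theta<1$, and $\sigma$, $\eps_j$ are as in (\ref{epsj}). Put $\ell_0=\lceil1/\sigma\rceil$. Then $\eps_j=1/n$ for $j\geq\ell_0$, and always $\eps_i\eps_j\leq\eps_{i+j}$. We consider $G_u$ with $1/4\leq u\leq4$, and write $\mu_i=\mu_i(u)=a_{i+1}/a_i$. All depths are now bounded, and constants may depend on them.

\begin{Lemma}\label{Lcyc}
Let the edges of a finite rooted tree carry independent steps with law $J$, and prescribe some pairs of its vertices. Suppose that the paths joining these pairs cover at least $j$ edges. Then the probability that the two vertices of each pair have the same position is at most $C\eps_j$.
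\end{Lemma}

\begin{proof}
Identify the vertices in each pair. The probability is the sum of $\prod_fJ_f$ over all placements of the resulting connected multigraph with the root fixed, where $J_f$ is the value of $J$ across the edge $f$.

There are $j$ edges $e$ that are not bridges. For each of them choose a spanning tree $T_e$ avoiding $e$, and let $\vartheta_f$ be the fraction of these $j$ trees that contain $f$. Bound the factors with $\vartheta_f=0$ by $\|J\|_\infty$, and write the product of the others as
\[
\prod_e\Big(\prod_{f\in T_e}J_f^{1/\vartheta_f}\Big)^{1/j}.
\]
By H\"older's inequality the sum is at most $\prod_f\|J\|_{1/\vartheta_f}$. Each factor is at most one, and the $j$ chosen edges have $\vartheta_f\leq1-1/j$. Now use (\ref{epsj}).
\end{proof}

We apply this lemma given the genealogy of the branching random walk, with a union bound over the pairs. This costs a constant factor, since the number of particles has bounded moments.

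Consider a state of the exploration of $G_u$, with current generation $A$ and explored set $I\supseteq A$. For $x\in A$ let $h_k$ be the expected number of descendants of $x$ after $k$ more generations.

\begin{Lemma}\label{Lexp}
For each fixed $i$,
\[
a_i=u^i+O(\eps_2),\qquad|\mu_{i+1}-\mu_i|\leq C\eps_{i+2}.
\]
For each fixed $\ell\geq3\ell_0$, uniformly in $I$, $A$ and $x$,
\[
|h_{\ell+1}-\mu_\ell h_\ell|\leq C|I|/n .
\]
\end{Lemma}

\begin{proof}
In the branching random walk started from $A$, give the tree of $x$ a spine $x=w_0,w_1,\ldots$. The spine has independent steps and marks, and each $w_i$ also has the usual offspring. Let $F(k)$ be the indicator that $w_k$ is retained. Let $F(i,k)$ be the same indicator when only the subtree of $w_i$ is present and the explored set is $\{w_i\}$. By the Mecke formula,
\[
h_k=u^k\E F(k),\qquad a_{k-i}=u^{k-i}\E F(i,k).
\]
If $F(0,i)=0$, then two particles coincide, and they are at tree distance at least two. So $a_i=u^i+O(\eps_2)$ by Lemma \ref{Lcyc}.

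Define $\Pi(j)$ for $j\geq1$ and $\Pi^x(j)$ for $j\geq0$ recursively by
\begin{equation}\label{Pi}
F(0,k)=\sum_{j=1}^k\Pi(j)F(j,k),\qquad F(k)=\sum_{j=0}^k\Pi^x(j)F(j,k).
\end{equation}
Both are bounded by $2^j$ in absolute value and depend only on the generations up to $j$. In particular they are independent of $F(j,k)$. With $\pi_j=u^j\E\Pi(j)$ and $\pi^x_j=u^j\E\Pi^x(j)$ we get
\begin{equation}\label{ren}
a_k=\sum_{j=1}^k\pi_ja_{k-j}\quad(k\geq1),\qquad h_k=\sum_{j=0}^k\pi^x_ja_{k-j}.
\end{equation}

Fix $j$ and consider only the generations up to $j$. Call $i<j$ a \emph{cut point} if no strict descendant of $w_i$ lies in $I\setminus\{x\}$ or coincides with a particle outside the subtree of $w_i$. In that case
\[
F(k)=F(i)F(i,k),\qquad F(l,k)=F(l,i)F(i,k)\qquad\mbox{for } l\leq i\leq k\leq j .
\]
So the terms of index at most $i$ in the second sum of (\ref{Pi}) already add up to $F(k)$. By induction $\Pi^x(k)=0$ for $i<k\leq j$. In the same way $\Pi(j)=0$ if the tree of $x$, taken alone with $I=\{x\}$, has a cut point in $\{1,\ldots,j-1\}$.

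Let $j\geq2$, and suppose that this tree has no such cut point. Then paths between coinciding particles cover the edges $w_{i-1}w_i$ for $1\leq i<j$, and also an edge from $w_{j-1}$ to one of its children. Hence $|\pi_j|\leq C\eps_j$ by Lemma \ref{Lcyc}. From (\ref{ren}),
\[
a_{i+1}(\mu_{i+1}-\mu_i)=\pi_{i+2}+\sum_{j=2}^{i+1}\pi_ja_{i+1-j}(\mu_{i+1-j}-\mu_i).
\]
The bound on $\mu_{i+1}-\mu_i$ follows by induction on $i$.

Next let $j\geq2\ell_0$, and suppose that $\Pi^x(j)\neq0$. One possibility is that a strict descendant of $w_{\ell_0}$ hits $I\setminus\{x\}$ or a particle of another tree. This has probability at most $C|I|/n$, because $\|J^{\ell_0}\|_\infty\leq C/n$ and the other trees have at most $C|A|$ particles on average. Otherwise each of $\ell_0,\ldots,j-1$ fails to be a cut point through a coincidence inside the tree of $x$. This has probability at most $C/n$ by Lemma \ref{Lcyc}. Thus $|\pi_j^x|\leq C|I|/n$ for $j\geq2\ell_0$. Finally, by (\ref{ren}),
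\[
h_{\ell+1}-\mu_\ell h_\ell=\pi^x_{\ell+1}+\sum_{j=0}^{\ell}\pi_j^xa_{\ell-j}(\mu_{\ell-j}-\mu_\ell).
\]
For $j<2\ell_0$ we have $|\pi_j^x|\leq C$ and $|\mu_{\ell-j}-\mu_\ell|\leq C/n$. So every term is $O(|I|/n)$.
\end{proof}

We also need smoothness in the parameter. Suppose that the expected degree is bounded, and that the edge probabilities $p_e$ depend on a parameter with $|p_e'|,|p_e''|\leq Cp_e$. Then, for fixed $k$,
\begin{equation}\label{smooth}
|a_k'|+|a_k''|\leq C .
\end{equation}
Indeed, let $b$ be the size of the ball of radius $k$ around $0$, and let $b'$ be the number of edges with an end in the ball of radius $k-1$. A first or second difference of $b$ in some edges vanishes unless these edges, once added, are counted by $b'$. It is at most twice the value of $b$ with the edges added. So the first two derivatives of $\E b$ are at most $C\,\E\,b(1+b')^2$ in absolute value. This is bounded, by comparison with a branching process, and $a_k$ is a difference of two such expectations.

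\begin{Prop}\label{Ploc}
Let $(m+2)(1-\theta)>1/3$ and $t\in[1/3,3]$. Then $t=t^*+\lambda n^{-1/3}+o(n^{-1/3})$ if and only if $\mu_m(t)=1+\lambda n^{-1/3}+o(n^{-1/3})$.
\end{Prop}

\begin{proof}
Choose $\sigma$ with $(m+2)\sigma>1/3$, and fix $\ell\geq\max\{m,3\ell_0\}$. Explore the component of $0$ in $G_s$. Sum the last bound of Lemma \ref{Lexp} over all its vertices and take expectations. Since $\E|\cC(0)|^2\leq\chi^3$ by the tree-graph bound,
\[
\Big|(1-\mu_\ell)\sum_{k\geq\ell}a_k-a_\ell\Big|=\Big|\sum_{k\geq\ell}(a_{k+1}-\mu_\ell a_k)\Big|\leq\frac{C\chi^3}{n}=C\delta^3 .
\]
Here $\sum_{k\geq\ell}a_k=\chi-O(1)$. Also $a_\ell=1+O(\delta^3)$, by Lemmas \ref{Lsub} and \ref{Lexp}. Since $\mu_\ell-\mu_m=O(\eps_{m+2})$, we get
\[
\mu_m(s)=1-1/\chi+o(n^{-1/3}).
\]

On $[1/4,4]$ we have $\mu_m(u)=u+O(\eps_2)$, and $\mu_m''=O(1)$ by (\ref{smooth}). By Taylor's formula, $\mu_m'=1+O(\eps_2^{1/2})$ on $[1/3,3]$. As $t^*-s=1/\chi$ and $\eps_2^{1/2}=o(\delta)$, it follows that $\mu_m(t^*)=1+o(n^{-1/3})$. The same bound on $\mu_m'$ now gives the statement.
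\end{proof}

\subsection{Proofs of Theorem \ref{T} and Corollary \ref{C}.}\label{SproofT}

\begin{proof}[Proof of Theorem \ref{T}]
Let $c\in[c^{cr}/3,3c^{cr}]$. For large $N$ the probabilities (\ref{puv}) are linear in $c$ and uniformly small. Define $t$ and the kernel $J$ by $tJ(x,y)=-\log(1-p(x,y))$. Then $G_{N,d}^{\alpha,c}=G_t$ and $t=c/c^{cr}+o(1)$. The kernel satisfies (P) with $\theta=\alpha/d$, uniformly in $c$.

By Lemma \ref{Lexp}, $a_{m+1}/a_m=c/c^{cr}+o(1)$. By (\ref{smooth}) its second derivative in $c$ is bounded, so its first derivative is $1/c^{cr}+o(1)$ on $[c^{cr}/2,2c^{cr}]$. Hence $c_N$ exists, is unique, and tends to $c^{cr}$. For $c$ as in the theorem, $a_{m+1}/a_m=1+\lambda n^{-1/3}+o(n^{-1/3})$. Proposition \ref{Ploc} and Theorem \ref{TG} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\beta_N$ be the expected degree at $c_N$. Since $\beta$ is linear in $c$, the window of Theorem \ref{T} is
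\[
\beta=\beta_N+\lambda n^{-1/3}+o(n^{-1/3}).
\]
If $n^{1/3}(\beta-\beta_N)\to-\infty$, then $n^{-2/3}|\cC_1|\stackrel{P}{\rightarrow}0$. This follows from monotonicity in $c$, because $\gamma_1\stackrel{P}{\rightarrow}0$ as $\lambda\to-\infty$.

(i) Here $m\geq1$. Take $\sigma$ so close to $1-\alpha/d$ that $\eps_3=o(N^{-2(d-\alpha)})$. We have
\begin{align*}
a_2&=\sum_{y\neq0}(1-p(0,y))\Big(1-\prod_x\big(1-p(0,x)p(x,y)\big)\Big)\\
&=\beta^2-\sum_xp(0,x)^2+O(\eps_3),
\end{align*}
where the error comes from closed walks of length three and four. At $c=c_N$, Lemma \ref{Lexp} gives $a_2/a_1=1+O(\eps_3)$. Also $\sum_xp(0,x)^2=(\Lambda+o(1))N^{-2(d-\alpha)}$, since $2\alpha>d$. This gives the formula for $\beta_N$. It remains to compare $N^{-2(d-\alpha)}$ with $n^{-1/3}=N^{-d/3}$.

(ii) For $d=2$ there are $4\min\{i,N-i\}$ vertices at distance $i\geq1$ from a given one, with a bounded correction at $i=N/2$ and $i=N$. By the Euler--Maclaurin formula, at $c=c^{cr}$,
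\[
\beta=1+4c^{cr}\zeta(\alpha-1)N^{\alpha-2}+O(1/N).
\]
Now $n^{-1/3}=N^{-2/3}$, and $\zeta<0$ on $(0,1)$. We may take $\beta_N=1$ for $\alpha<5/3$, and by (i) we have $\beta_N>1$ for $\alpha\geq5/3$ and large $N$. The three cases follow.
\end{proof}

\end{document}
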